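# Volume entropy and approximability of convex bodies in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernicos proved that the volume entropy of a Hilbert geometry is at least twice the approximability of the convex body, with equality in dimensions 2 and 3. We prove that in every dimension $n$ the upper entropy equals twice the upper approximability as soon as it exceeds $n-2$. This threshold is optimal for all $n\ge4$. More generally, we bound the entropy from above in terms of the approximability. The bound determines all possible pairs of the two upper invariants in dimensions 4 and 6.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a convex body, and let $B(R)$ be the ball of radius $R$ about a fixed point in its Hilbert geometry. Let $N(\varepsilon)$ be the least number of vertices of a polytope at Hausdorff distance less than $\varepsilon$ from $\Omega$. Put
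$$\overline h=\limsup_{R\to\infty}\frac{\log \operatorname{Vol}B(R)}{R},\qquad \overline\alpha=\limsup_{\varepsilon\to0}\frac{2\log N(\varepsilon)}{\log(1/\varepsilon)} .$$
Define $\underline h,\underline\alpha$ with lower limits, and write $h,\alpha$ when the limits exist. Thus $h$ is the volume entropy and $\alpha$ is **twice** the approximability of Schneider and Wieacker [SW]. Counting edges, facets, all faces or complete flags instead of vertices defines the edge, facet, face and flag approximabilities.

### Known results

- Vernicos [Ve] proved $\underline\alpha\le\underline h$ and $\overline\alpha\le\overline h$, with equality for $n=2,3$.
- Tholozan [T] proved $\overline h\le n-1$. Another proof is in [VW].
- Vernicos and Walsh [VW] proved that the upper and lower entropies are twice the upper and lower *flag* approximabilities. They left open which equalities hold between the vertex, facet, face and flag approximabilities.

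A simplicial polytope with $N$ vertices has $O(N^{\lfloor n/2\rfloor})$ flags, by the upper bound theorem [M]. Perturbing vertices into general position therefore gives
$$\overline\alpha\le\overline h\le\min\{\lfloor n/2\rfloor\,\overline\alpha,\ n-1\}.\tag{1}$$
To my knowledge this is the best comparison available so far. It does not exclude a body of maximal entropy $n-1$ with $\overline\alpha\le2$.

### New results

Define
$$\Phi_n(\alpha)=\max_{k=1,\dots,\lfloor n/2\rfloor}\min\{k\alpha,\ n-k\}.$$

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be a convex body, $n\ge4$.*

*(a) $\overline\alpha\le\overline h\le\Phi_n(\overline\alpha)$.*

*(b) If $\overline h>n-2$, then $\overline h=\overline\alpha$. If moreover $\underline h=\overline h$, then $\underline\alpha=\overline\alpha$.*

*(c) For every integer $1\le k\le n-2$,*
$$\underline h\le n-k-1+\frac{k^2}{n-1}\,\underline\alpha .$$
*In particular, $\underline h=n-1$ if and only if $\underline\alpha=n-1$.*

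For $n=2,3$ we have $\Phi_n(\alpha)=\alpha$ on $[0,n-1]$, so (a) extends Vernicos's equality.

**Theorem 2.** *Let $n=n_1+\dots+n_k$ with positive integers $n_i$, and suppose that*
$$0\le\alpha\le h\le\sum_i\min\{\alpha,n_i-1\}.$$
*Then some convex body in $\mathbb R^n$ has $\underline\alpha=\overline\alpha=\alpha$ and $\underline h=\overline h=h$.*

Take the $n_i$ as equal as possible. The sum is then $\min\{k\alpha,n-k\}$ unless $\lfloor n/k\rfloor-1<\alpha<\lceil n/k\rceil-1$. This has three consequences.

1. For $n=4$ and $n=6$, the possible pairs $(\overline\alpha,\overline h)$ are **exactly** those with $0\le\overline\alpha\le\overline h\le\Phi_n(\overline\alpha)$. For instance, $\Phi_4$ equals $2\alpha$ on $[0,1]$, equals $2$ on $[1,2]$, and equals $\alpha$ on $[2,3]$.
2. For every $n$, (a) gives the exact range of $\overline h$ when $\overline\alpha$ is at most $1$, is an integer, or is at least $\lceil n/2\rceil-1$.
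3. For every $n\ge4$ there is a body with $h=n-2>\alpha=\lceil n/2\rceil-1$. So the threshold in (b) is optimal.

The method gives further cases of equality.

**Theorem 3.** *Let $n\ge4$.*

*(a) If the Hilbert geometry is Gromov hyperbolic, then $\underline h=\underline\alpha$ and $\overline h=\overline\alpha$.*

*(b) If $\overline h>n-3$, the upper edge, face and flag approximabilities all equal $\overline h/2$. If $\overline h>n-2$, so do the upper vertex and facet approximabilities.*

The proofs rest on a dichotomy. At a given scale, either a point is determined up to bounded distance by $k$ weighted vertices of an approximating polytope, or the body is flat near it in $k$ directions. Flatness lowers the growth rate at all finer scales from $n-1$ to $n-k-1$.

## 2. Preliminaries

Assume $0\in\operatorname{int}\Omega$. Constants in $O(\cdot)$ and $\lesssim$ may depend on $\Omega$, but never on a scale. We use two standard facts about approximation.

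- A dilation of ratio $1-O(\varepsilon)$ turns an $\varepsilon$-approximating polytope into an $O(\varepsilon)$-approximating one contained in $\Omega$.
- Polarity turns $\varepsilon$-approximations of $\Omega$ into $O(\varepsilon)$-approximations of $\Omega^\circ$. It exchanges vertices with facets and preserves the number of flags. By [VW], $\Omega$ and $\Omega^\circ$ therefore have the same entropies.

Put $V=\mathbb R^{n+1}$, $\hat p=(p,1)$ and $o=(0,1)$. Let $C=\{\lambda\hat p:\lambda\ge0,\ p\in\Omega\}$, and write $x\le y$ when $y-x\in C$. Fix $M\ge1$ such that $\hat p\le Mo$ for all $p\in\Omega$.

Each $x\in\operatorname{int}C$ defines a norm
$$\|v\|_x=\min\{\lambda\ge0:-\lambda x\le v\le\lambda x\}.$$
If $x\le\lambda y$, then $\|\cdot\|_y\le\lambda\|\cdot\|_x$.

Write $x\sim_\lambda y$ when $\lambda^{-1}y\le x\le\lambda y$, that is, when the Thompson distance is at most $\log\lambda$. For $X\subset\operatorname{int}C$, let $\operatorname{cov}X$ be the least number of sets $\{x:x\sim_2z\}$, with $z\in\operatorname{int}C$, needed to cover $X$.

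**Lemma 4.** *If every point of $X$ is $\sim_\lambda$ to a point of $Y$, then $\operatorname{cov}X\le c(n,\lambda)\operatorname{cov}Y$.*

*Proof.* It suffices to cover $\{x:x\sim_{2\lambda}z\}$. This set lies in the ball of radius $2\lambda$ for $\|\cdot\|_z$, so it contains a $1/(4\lambda)$-net of size at most $c(n,\lambda)$. If $x'$ is a net point nearest to $x$, then $\|x-x'\|_{x'}\le1/2$. Hence $x\sim_2x'$. ∎

For $0<\varepsilon\le1$ put
$$X_\varepsilon=\{\hat p+\varepsilon o:p\in\Omega\},\qquad K(\varepsilon)=\operatorname{cov}X_\varepsilon .$$
Then
$$\overline h=\limsup_{\varepsilon\to0}\frac{2\log K(\varepsilon)}{\log(1/\varepsilon)},\qquad \underline h=\liminf_{\varepsilon\to0}\frac{2\log K(\varepsilon)}{\log(1/\varepsilon)}.\tag{2}$$

To see this, let $\mu(p,q)\ge1$ be the least $\lambda$ with $\hat p\le\lambda\hat q$. The Hilbert distance is $\frac12\log\big(\mu(p,q)\mu(q,p)\big)$. By Lemma 4, $K(\varepsilon)$ is thus comparable to the number of Hilbert unit balls needed to cover $(1+\varepsilon)^{-1}\Omega$. That set lies between two balls about $0$ of radii $\frac12\log(1/\varepsilon)\pm O(1)$. Balls of a fixed radius have volume between two positive constants [CV], and (2) follows.

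The next lemma is classical. Up to normalisation, $x^*$ is Vinberg's dual point [Vi].

**Lemma 5.** *For each $x\in\operatorname{int}C$ there is a linear form $x^*$, nonnegative on $C$, with $x^*(x)=1$ and*
$$z\le(n+1)\,x^*(z)\,x\qquad\text{for all }z\in C.$$

*Proof.* Among the forms $\xi$ positive on $C\setminus\{0\}$ with $\xi(x)=1$, choose one minimising the volume of $C\cap\{\xi\le1\}$. It exists because the volume tends to infinity at the boundary of this bounded set of forms. The first variation shows that $x$ is the centroid of the $n$-dimensional body $S=C\cap\{\xi=1\}$. By Minkowski's centroid inequality, $x+(x-z)/n\in S$ for every $z\in S$. Hence $z\le(n+1)x$ on $S$. ∎

## 3. Flat directions slow the growth

**Lemma 6.** *Let $1\le j\le n-1$, let $A,\Lambda\ge1$, and let $y\in\operatorname{int}C$. Let $X$ be the set of points $x$ with $y/\Lambda\le x\le2y$ for which some $j$-dimensional subspace $W\subset V$, depending on $x$, satisfies*
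$$\|w\|_x\le A\|w\|_y\qquad(w\in W).$$
*Then $\operatorname{cov}X\le c(n,A)\,\Lambda^{(n-j)/2}$.*

*Proof.* In this proof constants depend only on $n$ and $A$. By John's theorem, choose Euclidean coordinates on $V$ with $\|v\|_y\le|v|\le\sqrt{n+1}\,\|v\|_y$.

*Step 1: reduction to boundedly many slices.* Let $x\in X$, with subspace $W$. By the Cauchy–Binet formula, some coordinate projection $\pi:V\to\mathbb R^j$ has Jacobian at least $b=\binom{n+1}{j}^{-1/2}$ on $W$. Its singular values are at most $1$, so $|\pi w|\ge b|w|$ on $W$.

Put $\eta=b/(2A\sqrt j)$. Choose $w\in W$ with $\pi(x+w)\in\eta\mathbb Z^j$ and $|\pi w|\le\eta\sqrt j$. Then $\|w\|_x\le1/2$, so
$$x+w\sim_2x,\qquad y/(2\Lambda)\le x+w\le3y .$$
Thus $x+w$ lies in one of the $O(1)$ nonempty sets
$$Q=\{z:0\le z\le3y,\ \pi z=a\},\qquad a\in\eta\mathbb Z^j .$$
Each $Q$ is compact and convex, has diameter $O(1)$, and lies in the affine space $S=\pi^{-1}(a)$ of dimension $n+1-j$. By Lemma 4, it suffices to cover $Q'=\{x\in Q:x\ge y/(2\Lambda)\}$.

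*Step 2: covering one slice.* We adapt the device of Dudley [D] and Bronshteyn–Ivanov [BI] of adding a unit normal to a point.

For $x\in Q'$, let $g_x$ be the gradient of $x^*|_S$. Since $|x^*(v)|\le\|v\|_x\le2\Lambda|v|$, we have $|g_x|\le2\Lambda$. If $|g_x|\le1$, then $x^*=O(1)$ on $Q$. By Lemmas 4 and 5, the set of these points has covering number $O(1)$.

For the other points put $\tau_x=1/|g_x|$ and $\nu_x=-g_x/|g_x|$. Then
$$0\le\tau_x\,x^*(z)=\tau_x-\langle\nu_x,z-x\rangle\qquad(z\in Q).\tag{3}$$
Sort them into classes $\tau/2<\tau_x\le\tau$, where $\tau$ is a power of $2$ in $[1/(2\Lambda),1]$. Fix a class, and put $e_x=x+\nu_x$.

By (3), $1-\tau_x\le\operatorname{dist}(e_x,Q)\le1$. So $e_x$ lies within $\tau$ of the convex hypersurface
$$\Sigma=\{z\in S:\operatorname{dist}(z,Q)=1\}.$$
Nearest-point projection makes $\Sigma$ a $1$-Lipschitz image of an $(n-j)$-sphere of bounded radius. Hence the class splits into $O(\tau^{-(n-j)/2})$ groups, within each of which $|e_x-e_z|\le4\sqrt\tau$.

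For $x,z$ in one group, (3) gives
$$\tau_xx^*(z)+\tau_zz^*(x)=\tau_x+\tau_z+\langle\nu_x-\nu_z,x-z\rangle\le2\tau+\tfrac14|e_x-e_z|^2\le6\tau .$$
Both terms on the left are nonnegative, so $x^*(z)\le12$ and $z^*(x)\le12$. By Lemma 5, $x\sim_{12(n+1)}z$. Each group therefore has covering number $O(1)$. Summing the geometric series over $\tau$ completes the proof. ∎

Apply the lemma to $X_\varepsilon$ with $y=Mo$, $\Lambda=M/\varepsilon$, $A=M$ and $W=\mathbb Rx$. This gives a short proof of the known bound (see [T], [AM])
$$K(\varepsilon)\lesssim\varepsilon^{-(n-1)/2}.\tag{4}$$

## 4. Few vertices or many flat directions

**Lemma 7.** *There is $A=A(n)$ with the following property. Let $u_0,\dots,u_n\in C$, let $t>0$, put $y=\sum u_i+to$, and let $1\le k\le n$. Then at least one of the following holds.*

*(i) There is a set $I$ of at most $k$ indices with $y\sim_A\sum_{i\in I}u_i+to$.*

*(ii) There is a set $I$ of $k+1$ indices with $\sum_{i\in I}|c_i|\le A\,\big\|\sum_{i\in I}c_iu_i\big\|_y$ for all real $c_i$.*

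*In case (ii), $W=\operatorname{span}\{u_i:i\in I\}$ has dimension $k+1$, and*
$$\|w\|_x\le A\|w\|_y\quad\text{for all }w\in W\text{ and all }x\in\operatorname{int}C\text{ with }x\ge\textstyle\sum_{i=0}^n u_i.\tag{5}$$

*Proof.* We have $\|u_i\|_y\le1$ for all $i$. Put $\eta=1/(2n+2)$. For as long as possible, select a vector $u_i$ whose $\|\cdot\|_y$-distance from the span of those already selected exceeds $\eta$.

Let $w$ be a linear combination of the selected vectors. Its last coefficient has modulus at most $\|w\|_y/\eta$. Removing that term leaves a vector of norm at most $(1+1/\eta)\|w\|_y$. Repeating, we see that all coefficients have modulus at most $b\|w\|_y$, where $b=(1+1/\eta)^{n+1}$. If at least $k+1$ vectors were selected, this gives (ii). Then (5) follows from $\|u_i\|_x\le1$.

Otherwise, let $u$ be the sum of the selected vectors. Write each $u_i=w_i+r_i$, with $w_i$ in their span and $\|r_i\|_y\le\eta$. Then $\|w_i\|_y\le2$, so $u_i\le2bu+\eta y$. Summing over $i$ gives
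$$y\le2(n+1)bu+y/2+to .$$
Hence $u+to\le y\le4(n+1)b\,(u+to)$, which is (i). ∎

**Proposition 8.** *Let $1\le k\le n-2$ and $0<\varepsilon\le1/2$. Put $L=\log(1/\varepsilon)$ and $T=\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}\cap(0,1]$. Then*
$$K(\varepsilon)\lesssim\sum_{t\in T}\min\big\{K(t),\,(LN(\varepsilon))^k\big\}\,\Big(\frac t\varepsilon\Big)^{(n-k-1)/2}.$$

*Proof.* Take a polytope $P\subset\Omega$ with $N(\varepsilon)$ vertices at distance $O(\varepsilon)$ from $\Omega$. If $|p-q|=O(\varepsilon)$, then $\pm(\hat p-\hat q)\le O(\varepsilon)\,o$, so $\hat p+\varepsilon o\sim_{O(1)}\hat q+\varepsilon o$. It therefore suffices to cover $\{\hat q+\varepsilon o:q\in P\}$.

For $t\in T$ let
$$Y_t=\Big\{\sum_{i=1}^k\lambda_i\hat v_i+to:\ v_i\text{ vertices of }P,\ 0\le\lambda_i\le1\Big\}.$$
Replace each $\lambda_i<t$ by $0$, and round the other $\lambda_i$ down to powers of $2$. Since $\hat v_i\le Mo$, the new point is $\sim_{O(1)}$ to the old one. Thus
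$$\operatorname{cov}Y_t\lesssim(LN(\varepsilon))^k .$$

Let $A$ be the constant of Lemma 7, enlarged so that $A\ge2M+1$. Call $t\in T$ *good* for $q\in P$ if $\hat q+to$ is $\sim_A$ to a point of $Y_t$. The largest $t\in T$ is always good, because $t>1/2$ and $to\in Y_t$. Let $t(q)$ be the smallest good scale, and put $P_t=\{q\in P:t(q)=t\}$. Then
$$\operatorname{cov}\{\hat q+to:q\in P_t\}\lesssim\min\{K(t),(LN(\varepsilon))^k\}.\tag{6}$$
This settles the points of $P_\varepsilon$.

Now let $t>\varepsilon$, and fix a centre $z$ of a cover realising (6). Consider $q\in P_t$ with $\hat q+to\sim_2z$, and put
$$x=\hat q+\varepsilon o,\qquad y=\hat q+(t/2)o .$$
Then $\frac{\varepsilon}{2t}z\le x\le2z$ and $z\le4y$.

By Carathéodory's theorem, $\hat q=\sum_{i=0}^nu_i$, where $u_i=\lambda_i\hat v_i$ with $0\le\lambda_i\le1$ and $v_i$ vertices of $P$. Since $t/2$ is not good for $q$, case (i) of Lemma 7 fails for $y$. By (5), there is a $(k+1)$-dimensional subspace on which
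$$\|\cdot\|_x\le A\|\cdot\|_y\le4A\|\cdot\|_z .$$
By Lemma 6 with $j=k+1$, the points $x$ attached to $z$ have covering number $O\big((t/\varepsilon)^{(n-k-1)/2}\big)$. Sum over $z$ and $t$. ∎

## 5. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Let $1\le k\le n-2$, put $d=n-k-1$, and fix $s>\max\{\overline h,d\}$. By (2) and (4), $K(t)\le c_s\,t^{-s/2}$ on $(0,1]$. Apply the inequality $\min\{a,b\}\le a^{d/s}b^{1-d/s}$ in Proposition 8. The powers of $t$ cancel, leaving
$$K(\varepsilon)\le c_s'\,L\,\varepsilon^{-d/2}\,(LN(\varepsilon))^{k(1-d/s)} .$$
Consequently
$$\overline h\le d+k\Big(1-\frac ds\Big)\overline\alpha,\qquad \underline h\le d+k\Big(1-\frac ds\Big)\underline\alpha .\tag{7}$$
If $\overline h>d$, let $s\downarrow\overline h$ in the first inequality and cancel the factor $\overline h-d$. This yields
$$\overline h>n-k-1\quad\Longrightarrow\quad\overline h\le k\,\overline\alpha.\tag{8}$$

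(a) Take $k=\min\{\lfloor n/2\rfloor,\lfloor n-\overline h\rfloor\}\ge1$. Then $\overline h\le n-k$. Also $\overline h\le k\overline\alpha$, by (1) if $k=\lfloor n/2\rfloor$ and by (8) otherwise. Hence $\overline h\le\Phi_n(\overline\alpha)$. The lower bound is from [Ve].

(b) The first assertion follows from (8) with $k=1$. If $\underline h=\overline h$, the same cancellation in the second inequality of (7) gives $\overline h\le\underline\alpha$.

(c) Let $s\downarrow n-1$ in (7). The last assertion follows from the case $k=1$ and from $\underline\alpha\le\underline h\le n-1$. ∎

**Proof of Theorem 3(a).** We use a theorem of Benoist [B]: if $\Omega$ is Gromov hyperbolic, then every properly convex domain that is a limit of projective images of $\Omega$ is strictly convex.

Take $k=1$ in the proof of Proposition 8. We claim that $\hat q+\varepsilon o\sim_\lambda\hat q+t(q)o$, with $\lambda$ independent of $\varepsilon$ and $q$. This implies
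$$K(\varepsilon)\lesssim\sum_{t\in T}\operatorname{cov}Y_t\lesssim L^2N(\varepsilon),$$
which proves both equalities.

Suppose the claim fails along a sequence. We may assume $t(q)>\varepsilon$. Take $x$ and $y$ as in that proof, and let $u,u'$ be the two vectors supplied by Lemma 7(ii). Apply linear maps that make the norms $\|\cdot\|_y$ uniformly equivalent to a fixed Euclidean norm.

The transformed cones contain balls of fixed radius about $y$. They are also uniformly pointed, since $\|z\|_y\le(n+1)y^*(z)$ on $C$ and $|y^*|\le\|\cdot\|_y$. Along a subsequence they converge to a pointed cone $C_\infty$ with nonempty interior, and $x,y,u,u'$ converge as well.

The limits $u_\infty,u'_\infty\in C_\infty$ are linearly independent by Lemma 7(ii), and $u_\infty+u'_\infty\le x_\infty$. Moreover $x_\infty\in\partial C_\infty$. Otherwise $y\le\lambda x$ would hold along the subsequence for a fixed $\lambda$, contrary to the choice of the sequence. A supporting form at $x_\infty$ then vanishes on both $u_\infty$ and $u'_\infty$. So the boundary of the limit domain contains a segment, contradicting Benoist's theorem. ∎

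**Proof of Theorem 3(b).** Repeat the proof of Proposition 8 with a polytope $P$ having the least possible number $N_1(\varepsilon)$ of edges, and with
$$Y_t=\{\lambda\hat v+\lambda'\hat v'+to:\ [v,v']\text{ an edge of }P,\ 0\le\lambda,\lambda'\le1\}.$$
Now $\operatorname{cov}Y_t\lesssim L^2N_1(\varepsilon)$.

Suppose $t$ is not good for $q$, and put $y=\hat q+to$. Lemma 7 with $k=1$ gives a plane $W$ satisfying (5). Fix a Euclidean norm within a factor $\sqrt{n+1}$ of $\|\cdot\|_y$, and choose a nonzero $w\in W$ orthogonal to $\hat q$.

The polytope $\{p\in P:\hat p\perp w\}$ contains $q$, and its vertices lie on edges of $P$. Decompose $q$ using these vertices and apply Lemma 7 with $k=1$ again. Case (i) would make $t$ good, so we obtain a plane $W'\perp w$ satisfying (5). Then (5) holds, with a larger constant, on the three-dimensional space $W'\oplus\mathbb Rw$.

Thus Proposition 8 holds for $k=2$ with $L^2N_1(\varepsilon)$ in place of $(LN(\varepsilon))^2$. If $\overline h>n-3$, the argument for (8) shows that $\overline h/2$ is at most the upper edge approximability. The number of edges is at most the number of faces, which is at most a constant times the number of flags. So [VW] gives the first assertion. The second follows from Theorem 1(b), applied to $\Omega$ and to $\Omega^\circ$. ∎

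## 6. Proof of Theorem 2

Say that a body has *type* $(\alpha,h)$ if both limits exist and take these values. Type is invariant under projective maps defined near the body, since they preserve the Hilbert metric, preserve polytopes, and are bi-Lipschitz near the body.

Call $\Omega\subset\mathbb R^m$ *based* if there are points $e_1,\dots,e_m\in\Omega$ and nonzero affine functions $\xi_0,\dots,\xi_m$, nonnegative on $\Omega$, such that $\xi_i(e_j)>0$ exactly when $i=j$. The $\xi_i$ are then linearly independent. The projective map $(\xi_0,\dots,\xi_m)/\sum\xi_i$ sends $\Omega$ to a body that lies in a simplex and contains one of its facets.

**Lemma 9.** *For $m\ge1$ and $0\le\gamma\le m-1$, there is a based body in $\mathbb R^m$ of type $(\gamma,\gamma)$.*

*Proof.* For $m=1$ take a segment. Otherwise choose a compact set $Z\subset[0,1]$ containing $0$ and $1$, with box dimension $\gamma/(m-1)$. One may take $\{0,1\}$, a self-similar Cantor set, or $[0,1]$. Let $g_Z$ be the convex function equal to $z^2$ on $Z$ and affine on each gap of $Z$. Define
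$$\Omega_Z=\Big\{(z,s)\in[0,1]^{m-1}\times\mathbb R:\ \sum g_Z(z_i)\le s\le m,\quad \sum z_i+m-s\ge\tfrac12\Big\}.$$
This body is based. Take $\xi_i=z_i$ for $1\le i<m$, $\xi_m=m-s$ and $\xi_0=\xi_1+\dots+\xi_m-\frac12$. For $e_j$ take the point where $\xi_j=\frac12$ and all other $\xi_i$ vanish.

*Upper bound.* Let $Z_\delta$ consist of the least and greatest points of $Z$ in each interval $[i\delta,(i+1)\delta]$ that meets $Z$. Consecutive points of $Z_\delta$ either bound a gap of $Z$ or are within $\delta$ of each other. Hence $0\le g_{Z_\delta}-g_Z\le\delta^2/4$.

The polytope $\Omega_{Z_\delta}$ is therefore within $O(\delta^2)$ of $\Omega_Z$. It has $O(|Z_\delta|^{m-1})$ vertices, each in $O(1)$ facets, so it has at most $\delta^{-\gamma+o(1)}$ flags. By [VW], $\overline h\le\gamma$.

*Lower bound.* Take a $\delta$-separated set of $\delta^{-\gamma+o(1)}$ points $a\in Z^{m-1}$. The affine function $\ell_a=s-2\langle a,z\rangle+|a|^2$ is at least $|z-a|^2$ on $\Omega_Z$, and it vanishes at $(a,|a|^2)\in\Omega_Z$.

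For a small constant $c$, any polytope contained in $\Omega_Z$ and within $c\delta^2$ of it has a vertex with $\ell_a<\delta^2/4$. That vertex satisfies $|z-a|<\delta/2$, so different points $a$ give different vertices. Hence $\underline\alpha\ge\gamma$.

Together with $\underline\alpha\le\underline h$ and $\overline\alpha\le\overline h$, these bounds prove the lemma. ∎

**Lemma 10.** *Let $\Omega_i\subset\mathbb R^{n_i}$ have type $(\alpha_i,h_i)$ and contain $0$ in its interior. Then the free sum $\Omega=\operatorname{conv}\bigcup\Omega_i\subset\bigoplus\mathbb R^{n_i}$ has type $(\max\alpha_i,\sum h_i)$. It is based if all the $\Omega_i$ are.*

*Proof.* Projecting approximating polytopes, and taking convex hulls of them, gives
$$\max_iN_{\Omega_i}(\varepsilon)\le N_\Omega(\varepsilon)\le\sum_iN_{\Omega_i}(\varepsilon).$$

The polar of $\Omega$ is $\prod\Omega_i^\circ$. For $\lambda>1$, the relation $\hat p\le\lambda\hat q$ means that $(\lambda q-p)/(\lambda-1)$ lies in the body. It therefore holds in a product exactly when it holds in every factor. Products of covers are thus covers, and products of separated sets are separated. By Lemma 4, $K(\varepsilon)$ is multiplicative under products up to constants. Now (2) and invariance under polarity give $h=\sum h_i$.

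Suppose the factors are based, and normalise all their functions $\xi$ to equal $1$ at the origin. A choice of one such function $\xi^{(i)}$ on each factor extends to the affine function $1+\sum_i(\xi^{(i)}(p_i)-1)$, which is nonnegative on $\Omega$. Choose $\xi_0$ on every factor, or on all factors but one. The resulting functions, together with the points $e_j$ of all the factors, show that $\Omega$ is based. ∎

**Lemma 11.** *If based bodies $\Omega_1,\Omega_2\subset\mathbb R^n$ have types $(\alpha_i,h_i)$, then some body in $\mathbb R^n$ has type $(\max\alpha_i,\max h_i)$.*

*Proof.* First note that intersecting a polytope $P$ with a half-space $H$ multiplies its number of flags by at most a constant. Indeed, each face of $P\cap H$ is $F\cap H$ or $F\cap\partial H$, where $F$ is the smallest face of $P$ containing it. So flags of $P\cap H$ map boundedly-to-one to chains of faces of $P$. By polarity, the same bound holds when one point is added to the convex hull.

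Take two pyramids $S_1,S_2$ on opposite sides of a common $(n-1)$-simplex $\Delta$, such that the segment between their apices crosses the relative interior of $\Delta$. After projective maps we may assume $\Delta\subset\Omega_i\subset S_i$. Every segment from $S_1\setminus\Delta$ to $S_2\setminus\Delta$ crosses the relative interior of $\Delta$. Hence $\Omega=\Omega_1\cup\Omega_2$ is convex.

Given approximating polytopes $P_i\subset\Omega_i$, add the vertices of $\Delta$ to each. Their union is then a convex polytope approximating $\Omega$, and each of its proper faces is a face of one of the two pieces. This gives the upper bounds for vertices and flags.

Conversely, let $P\subset\Omega$ be an $\varepsilon$-approximation. It contains the image of $\Omega$ under a dilation of ratio $1-O(\varepsilon)$ about an interior point of $\Omega_i$. So $P\cap\Omega_i$ is an $O(\varepsilon)$-approximation of $\Omega_i$. It is the intersection of $P$ with a half-space, which gives the lower bound for flags. It lies in the convex hull of $\Delta$ and the vertices of $P$ in $\Omega_i$, which gives the lower bound for vertices. By [VW], the flag counts determine the entropy. ∎

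**Proof of Theorem 2.** Choose $0\le\gamma_i\le\min\{\alpha,n_i-1\}$ with $\sum\gamma_i=h$. Lemmas 9 and 10 give a based body in $\mathbb R^n$ of type $(\max\gamma_i,h)$. Since $\alpha\le h\le n-1$, Lemma 9 gives another of type $(\alpha,\alpha)$. Lemma 11 then gives a body of type $(\alpha,h)$. ∎

**Example.** Let $n\ge4$, and let $\Omega$ be the free sum of Euclidean unit balls of dimensions $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. By Lemma 10 it has type $(\lceil n/2\rceil-1,\ n-2)$.

Its polar is the product of the two balls. The extreme points of that product form an $(n-2)$-manifold on a Euclidean sphere. Counting disjoint caps, as in Lemma 9, shows that the polar has type $(n-2,n-2)$.

So each of the vertex and facet approximabilities can be strictly smaller than the other, and hence than the face and flag approximabilities. Of the six possible identities raised in [VW], all except "face = flag" therefore fail in every dimension $n\ge4$.

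## 7. What remains open

For $n=5$ and $n\ge7$, Theorems 1(a) and 2 can leave a gap at non-integer values of $\overline\alpha$. For example, if $n=5$ and $1<\overline\alpha<2$, the supremum of $\overline h$ lies between $1+\overline\alpha$ and $\min\{2\overline\alpha,3\}$. I do not claim that Theorem 1(c) is sharp. The identity "face = flag" is not settled here in general.

## References

[AM] A. Abdelkader, D. M. Mount, *Convex approximation and the Hilbert geometry*, arXiv:2607.28885.

[B] Y. Benoist, *Convexes hyperboliques et fonctions quasisymétriques*, Publ. Math. IHÉS 97 (2003), 181–237.

[BI] E. M. Bronshteyn, L. D. Ivanov, *The approximation of convex sets by polyhedra*, Siberian Math. J. 16 (1975), 852–853.

[CV] B. Colbois, C. Vernicos, *Les géométries de Hilbert sont à géométrie locale bornée*, Ann. Inst. Fourier 57 (2007), 1359–1375.

[D] R. M. Dudley, *Metric entropy of some classes of sets with differentiable boundaries*, J. Approx. Theory 10 (1974), 227–236.

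[M] P. McMullen, *The maximum numbers of faces of a convex polytope*, Mathematika 17 (1970), 179–184.

[SW] R. Schneider, J. A. Wieacker, *Approximation of convex bodies by polytopes*, Bull. London Math. Soc. 13 (1981), 149–156.

[T] N. Tholozan, *Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into PSL(3,ℝ)*, Duke Math. J. 166 (2017), 1377–1403.

[Ve] C. Vernicos, *Approximability of convex bodies and volume entropy in Hilbert geometry*, Pacific J. Math. 287 (2017); arXiv:1207.1342.

[Vi] E. B. Vinberg, *The theory of convex homogeneous cones*, Trans. Moscow Math. Soc. 12 (1963), 340–403.

[VW] C. Vernicos, C. Walsh, *Flag-approximability of convex bodies and volume growth of Hilbert geometries*, Ann. Sci. Éc. Norm. Supér. 54 (2021); arXiv:1809.09471.
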